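\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\ii}{\mathrm i}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Expansions of All Orders and Optimal Rates for the Elephant Random Walk in All Regimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove local Edgeworth expansions of every order for the one-dimensional elephant random walk. They are uniform in the initial distribution, in the memory parameter $0\le p\le p_0<1$, and under exponential tilting. They give the optimal rates of Gaussian approximation uniformly across the critical point, the exact range of validity of the local central limit theorem, and sharp large deviations. For $3/4<p<1$ we obtain a complete expansion around the non-Gaussian limit. That limit is approached at the exact rate $n^{3-4p}$, and the fluctuations around it become Gaussian at the exact rate $n^{4p-4}$. The proofs combine uniform estimates for a generating function with an induction along the splitting of the random recursive tree.
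\end{abstract}

\maketitle

\section{Introduction}
Murahara and Tokumitsu~\cite{MT} obtained Edgeworth expansions with two correction terms, and optimal rates of convergence, for the elephant random walk (ERW) with a fixed memory parameter $p\le3/4$. We extend their results to all orders, to the whole range $0\le p<1$, and to positions far from the mean.

\subsection{Model and notation}
The ERW of Sch\"utz and Trimper~\cite{ST} is the process $S_n=X_1+\dots+X_n$ with steps $\pm1$ defined as follows. The first step is $+1$ with probability $q$. Each later step copies a uniformly chosen earlier step with probability $p$, and takes the opposite value otherwise. Put
\[
\alpha=2p-1,\qquad\alpha_+=\max(\alpha,0),\qquad\beta=2q-1,\qquad\cH_n(b)=\sum_{k=1}^nk^{-b}.
\]
With $\cF_n=\sigma(X_1,\dots,X_n)$, we have $\E[X_{n+1}\mid\cF_n]=\alpha S_n/n$. The walk is asymptotically Gaussian for $p\le3/4$. For $3/4<p<1$, $S_n/n^\alpha$ converges almost surely to a non-Gaussian variable $L$~\cite{CGS}, which has a positive smooth density $f$~\cite{GLR2}. Moreover, $(S_n-n^\alpha L)/\sqrt n$ is asymptotically Gaussian~\cite{KT}. At $p=1$, $S_n=nX_1$.

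Let $M_n(\zeta)=\E e^{\zeta S_n}$ and $K_n=\log M_n$. For $z\in\R$, define the tilted law and its mean, variance, and standardized cumulants by
\[
\PP^z(S_n=s)=e^{zs-K_n(z)}\PP(S_n=s),\qquad\mu=K_n'(z),\quad v^2=K_n''(z),\quad\lambda_r=K_n^{(r)}(z)/v^r.
\]
At $z=0$ we write $\mu_n$ and $v_n$. The letter $s$ always denotes an integer with $s\equiv n\pmod2$.

Let $\varphi$ and $\Phi$ be the standard Gaussian density and distribution function, and let $H_k=(-1)^k\varphi^{(k)}/\varphi$. Define polynomials $P_j$ by the formal identity
\[
\exp\Bigl(\sum_{r\ge3}\frac{\lambda_rw^r}{r!}t^{r-2}\Bigr)=1+\sum_{j\ge1}P_j(w)t^j.
\]
Replacing each $w^k$ in $P_j$ by $H_k(x)$ gives the Edgeworth polynomial $Q_j(x)$. Thus $Q_1=\lambda_3H_3/6$ and $Q_2=\lambda_4H_4/24+\lambda_3^2H_6/72$. The remainders are measured by
\begin{equation}\label{eq:L}
\rho=n^{-\alpha_+}+\min(|z|,1),\qquad I_r(\rho)=\int_0^1\frac{du}{(u^{\alpha_+}+\rho)^r},\qquad\cL_r=\frac{I_r(\rho)}{v^{r-2}I_2(\rho)}.
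\end{equation}

Throughout, $p_0\in[3/4,1)$ is fixed and $p\le p_0$. The positive constants $c,C$, and those implicit in $O(\cdot)$ and $\asymp$, depend only on $p_0$ and on the order of the expansion or derivative in question. They may depend on $p$ only where $p$ is said to be fixed.

\subsection{Main results: Expansions of all orders}
The first theorem holds with the same constants for all parameters and all tilts.

\begin{theorem}\label{thm:main}
Let $m\ge2$. For all $p\in[0,p_0]$, $q\in[0,1]$, $n\ge2$ and $z\in\R$ such that $v\ge1$, and for all $s$,
\begin{equation}\label{eq:main}
\Bigl|\frac v2\PP^z(S_n=s)-\varphi(x)\Bigl\{1+\sum_{j=1}^{m-2}Q_j(x)\Bigr\}\Bigr|\le C\cL_{m+1}e^{-c|x|},\qquad x=\frac{s-\mu}v.
\end{equation}
For $z=0$ and $n\ge3$, we have $\cL_r\asymp\cH_n(r\alpha_+)/\cH_n(2\alpha_+)^{r/2}$.
\end{theorem}

In particular, for $z=0$, $r\ge3$ and fixed $p\le3/4$,
\[
\cL_r\asymp\begin{cases}
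n^{1-r/2},&\alpha<1/r,\\
n^{1-r/2}\log n,&\alpha=1/r,\\
n^{r(\alpha-1/2)},&1/r<\alpha<1/2,\\
(\log n)^{-r/2},&\alpha=1/2.
\end{cases}
\]
The remainder in \cite[Theorem~1.1]{MT} is at least of order $\cL_6$. Because of the factor $e^{-c|x|}$, \eqref{eq:main} can be summed over any set of positions with total error $O(\cL_{m+1})$. This gives expansions of the distribution function without the error term $1/v_n$ of \cite[Theorem~1.2]{MT}.

For fixed $p>3/4$, the bound \eqref{eq:main} is small only when $|z|\gg n^{-\alpha}$. The second theorem covers the central region.

\begin{theorem}\label{thm:super}
Fix $3/4<p<1$. There are functions $f_{ij}$, $i,j\ge0$, such that for every $\kappa>0$, uniformly in $q$ and $s$,
\[
\frac{n^\alpha}2\PP(S_n=s)=\sum_{i(2\alpha-1)+j<\kappa}\frac{f_{ij}(x)}{n^{i(2\alpha-1)+j}}+O\bigl(n^{-\kappa}e^{-|x|}\bigr),\qquad x=\frac s{n^\alpha}.
\]
Each $f_{ij}$ is a finite linear combination of the derivatives $(x^kf)^{(l)}$, with coefficients depending only on $p$. In particular, $f_{00}=f$ and $f_{10}=-f''/(4\alpha-2)$.
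\end{theorem}

\subsection{Main results: Optimal rates}
Take $z=0$ and define
\begin{gather*}
E_n=\sup_s\Bigl|\frac{v_n}2\PP(S_n=s)-\varphi\Bigl(\frac{s-\mu_n}{v_n}\Bigr)\Bigr|,\qquad
D_n=\sup_x\Bigl|\PP\Bigl(\frac{S_n-\mu_n}{v_n}\le x\Bigr)-\Phi(x)\Bigr|,\\
\Delta_n=\frac{|\beta|}{\cH_n(2\alpha_+)^{3/2}}+\frac{\cH_n(4\alpha_+)}{\cH_n(2\alpha_+)^2}.
\end{gather*}

\begin{theorem}\label{thm:rates}
Uniformly in $p\in[0,p_0]$, $q\in[0,1]$ and $n\ge n_0(p_0)$,
\[
E_n\asymp\Delta_n,\qquad D_n\asymp v_n^{-1}+\Delta_n.
\]
Along any sequence of parameters with $\Delta_n\to0$,
\begin{equation}\label{eq:exact}
E_n\sim\sup_\R\varphi\Bigl|\frac{\lambda_3}6H_3+\frac{\lambda_4}{24}H_4\Bigr|,\qquad
D_n\sim\sup_\R\varphi\Bigl\{\frac1{v_n}+\Bigl|\frac{\lambda_3}6H_2+\frac{\lambda_4}{24}H_3\Bigr|\Bigr\}.
\end{equation}
\end{theorem}

For fixed $p\le3/4$ and $q$, these are the rates found in \cite{MT} under exact standardization. The uniformity also describes the crossover at each of their transition points, and as $q\to1/2$. For example, the CLT holds along a sequence $p_n\le p_0$ if and only if $\limsup p_n\le3/4$.

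The next theorem gives the rates in the three superdiffusive limit theorems.

\begin{theorem}\label{thm:superrates}
Fix $3/4<p<1$ and $q\in[0,1]$. As $n\to\infty$,
\begin{align}
\sup_s\Bigl|\frac{n^\alpha}2\PP(S_n=s)-f\Bigl(\frac s{n^\alpha}\Bigr)\Bigr|&\sim\frac{\|f''\|_\infty}{2(4p-3)}\,n^{3-4p},\label{eq:sr1}\\
\sup_x\bigl|\PP(S_n\le n^\alpha x)-\PP(L\le x)\bigr|&\sim\frac{\|f'\|_\infty}{2(4p-3)}\,n^{3-4p},\label{eq:sr2}\\
\sup_x\Bigl|\PP\Bigl(\frac{S_n-n^\alpha L}{\sqrt{n/(4p-3)}}\le x\Bigr)-\Phi(x)\Bigr|&\sim\frac{\alpha^2}{2\Gamma(2\alpha)\sqrt{2\pi e}}\,n^{4p-4}.\label{eq:sr3}
\end{align}
\end{theorem}

The last rate is faster than $n^{-1/2}$ exactly when $p<7/8$.

\subsection{Main results: Relative errors}
Choosing the tilt in Theorem~\ref{thm:main} turns absolute errors into relative ones. We first determine how far the Gaussian approximation extends.

\begin{corollary}\label{cor:zone}
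Let $x_n\to\infty$, and let $p\le p_0$ and $q$ be allowed to depend on $n$. The relation
\[
\PP(S_n=s)\sim\frac2{v_n}\varphi\Bigl(\frac{s-\mu_n}{v_n}\Bigr)
\]
holds uniformly for $|s-\mu_n|\le x_nv_n$ if and only if $x_n^4=o\bigl(\cH_n(2\alpha_+)^2/\cH_n(4\alpha_+)\bigr)$.
\end{corollary}

For fixed $p$ and every $q$, the range is therefore as follows.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{ccccc}
\hline
&$0\le p<5/8$&$p=5/8$&$5/8<p<3/4$&$p=3/4$\\
\hline
$x_n$&$o(n^{1/4})$&$o((n/\log n)^{1/4})$&$o(n^{3/2-2p})$&$o(\sqrt{\log n})$\\
\hline
\end{tabular}
\end{center}
To go beyond it, define for $\alpha>0$
\begin{equation}\label{eq:T}
T(y)=\int_0^1\frac{du}{\sqrt{1+u^{-2\alpha}y^2}}\quad(\Re y>0),\qquad\psi(\zeta)=-\log T(\sinh\zeta).
\end{equation}

\begin{corollary}\label{cor:ld}
\textup{(a)} If $K_n'(z)=s$ and $v\ge1$, then
\[
\PP(S_n=s)=\frac{2e^{K_n(z)-zs}}{\sqrt{2\pi K_n''(z)}}\{1+O(\cL_4)\}.
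\]
For $p\le1/2$, the error is $O(v^{-2})$. For $1/2<p\le3/4$, the formula applies whenever $n-|s|\ge C$, and the error is $O\bigl(1/\cH_n(2\alpha)+1/(n-|s|)\bigr)$.

\textup{(b)} Fix $1/2<p<1$ and $q>0$. Suppose that $s/(n^\alpha\cH_n(2\alpha))\to\infty$ and $n-s\to\infty$, and let $z>0$ solve $n\psi'(z)=s$. Then
\[
\PP(S_n=s)\sim\frac qp\,\frac{2e^{n\psi(z)-zs}}{\sqrt{2\pi n\psi''(z)}},\qquad\PP(S_n\ge s)\sim\frac{\PP(S_n=s)}{1-e^{-2z}}.
\]
\end{corollary}

\subsection{Related work and proof strategy}
\subsubsection{Rates and local limit theorems}
The closest work is \cite{MT}, which also reviews the earlier Berry--Esseen bounds for the ERW. For $p>3/4$, Trinas and Valle~\cite{TV} proved that the left side of \eqref{eq:sr1} tends to zero, without a rate. The convergence in \eqref{eq:sr3} is the theorem of Kubota and Takei~\cite{KT}. Upper bounds on rates for two-colour urns were given by Kuntschik and Neininger~\cite{KN}. To our knowledge, the exact rates in Theorem~\ref{thm:superrates} are new.

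\subsubsection{Moderate and large deviations}
Cram\'er-type estimates for tail probabilities appear in \cite{FHM,FS,FLM}. A relative local estimate is also stated in \cite{FHM}, but \cite[Appendix~B]{MT} identifies a gap in its proof. The large deviation principle follows from the work of Franchini~\cite{Fr}. Gonz\'alez Rangel~\cite{GR} computed the generating function of $(M_n)$ and the asymptotics of $M_n(z)$ for fixed $p$ and fixed real $z$, including the function $\psi$ and the factor $q/p$. He mentions sharp large deviations as an open problem; Corollary~\ref{cor:ld}(b) provides them for $p>1/2$.

\subsubsection{Proof strategy}
Theorem~\ref{thm:main} follows by classical Fourier inversion~\cite{Pe} once we control the tilted cumulants and the tilted characteristic function. For $p\le1/2$, both come from real-rootedness, as in Harper's method~\cite{Ha}; for $q=1/2$, the roots were located in \cite{GLR1}.

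For $p>1/2$, we use the generating function of \cite{GR}, in the spirit of analytic urns~\cite{FGP}. The new point is that our estimates are uniform in $p$ and in complex $\zeta$, as $\zeta\to0$ and as $\zeta\to\infty$. The Fourier bound is proved by induction along a splitting recurrence. Inductions of this kind were used by Hwang~\cite{Hw} for search trees; ours is arranged to survive tilting. Theorem~\ref{thm:super} rests on an exact expression for $M_n$ in terms of $\E e^{wL}$, which is a finite-time counterpart of the moment formulas in \cite{GLRS}.

\subsection{Organization of the paper}
Section~\ref{sec:rec} collects the recurrences. Sections~\ref{sec:log} and~\ref{sec:fourier} contain the analytic and Fourier estimates, and Section~\ref{sec:edge} proves Theorem~\ref{thm:main}. Sections~\ref{sec:rates} and~\ref{sec:rel} derive the optimal rates and the relative errors. Section~\ref{sec:super} treats the superdiffusive regime.

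\section{Finite-time recurrences}\label{sec:rec}
Reflection replaces $(z,q)$ by $(-z,1-q)$, so in estimates uniform in $q$ we may assume $z\ge0$.

\subsection{The last step}
Conditioning on $\cF_n$ gives
\begin{equation}\label{eq:step}
M_{n+1}=\cosh\zeta\,M_n+\frac\alpha n\sinh\zeta\,M_n'.
\end{equation}
Write $\kappa_r(n)=K_n^{(r)}(0)$, and let $\bar\kappa_r(n)$ be its value for $q=1/2$. Taking logarithms in \eqref{eq:step} and comparing coefficients, we obtain $\mu_{n+1}=(1+\alpha/n)\mu_n$ and
\begin{align}
v_{n+1}^2&=\Bigl(1+\frac{2\alpha}n\Bigr)v_n^2+1-\frac{\alpha^2\mu_n^2}{n^2},\label{eq:k2}\\
\kappa_3(n+1)&=\Bigl(1+\frac{3\alpha}n\Bigr)\kappa_3(n)-\frac{2\alpha\mu_n}n\Bigl(1+\frac{3\alpha v_n^2}n-\frac{\alpha^2\mu_n^2}{n^2}\Bigr),\label{eq:k3}\\
\bar\kappa_4(n+1)&=\Bigl(1+\frac{4\alpha}n\Bigr)\bar\kappa_4(n)-2(1+4u_n+6u_n^2),\qquad u_n=\frac{\alpha\bar\kappa_2(n)}n.\label{eq:k4}
\end{align}
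Since the even moments do not depend on $q$, we also have
\begin{equation}\label{eq:k4q}
\kappa_4(n)=\bar\kappa_4(n)-4\mu_n\kappa_3(n)+2\mu_n^4.
\end{equation}
Identities \eqref{eq:k3} and \eqref{eq:k4q} appear in \cite[Section~6]{MT}.

The forcing term in \eqref{eq:k2} lies in $[1-\alpha^2,1]$. If $\alpha\le0$ and $n\ge2$, it lies in $[3/4,1]$, because $|\mu_n|\le1$. Solving \eqref{eq:k2}, and substituting $u\mapsto u/n$ in $I_r$, we find
\begin{equation}\label{eq:var}
v_n^2\asymp n^{2\alpha_+}\cH_n(2\alpha_+),\qquad nI_r(n^{-\alpha_+})\asymp n^{r\alpha_+}\cH_n(r\alpha_+)
\end{equation}
for $n\ge3$, and also for $n=2$ if $\alpha>0$. This proves the last assertion of Theorem~\ref{thm:main}.

The following lemma is all that is needed for $p\le1/2$.

\begin{lemma}\label{lem:bern}
If $\alpha\le0$, then under every $\PP^z$ the variable $(S_n+n)/2$ has the law of a sum of independent Bernoulli variables.
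\end{lemma}

\begin{proof}
Let $F_n(y)=\E y^{(S_n+n)/2}$. It suffices to show that $F_n$ is a constant multiple of $\prod_j(y+t_j)$ with all $t_j\ge0$, since tilting only rescales $y$. This holds for $n=1$. If it holds for $n$, conditioning on $\cF_n$ gives
\[
\frac{F_{n+1}(y)}{(y-1)F_n(y)}=\frac1{y-1}+1-p+\frac\alpha n\sum_j\frac y{y+t_j}.
\]
The right side has negative imaginary part when $\Im y>0$. Hence the roots of $F_{n+1}$ are real. They are nonpositive because its coefficients are nonnegative.
\end{proof}

\subsection{The first edge}
Joining each step to the step it remembers produces a random recursive tree~\cite{Ku}. Deleting the edge between $1$ and $2$ leaves two trees. The size of the first is uniform on $\{1,\dots,n-1\}$, and given the sizes they are independent random recursive trees. Writing $M_n^+$ and $M_n^-$ for $M_n$ at $q=1$ and $q=0$, we get
\begin{equation}\label{eq:split}
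(n-1)M_n^\pm=\sum_{k=1}^{n-1}M_k^\pm\bigl\{pM_{n-k}^\pm+(1-p)M_{n-k}^\mp\bigr\}.
\end{equation}
Thus $G^\pm(t)=\sum_{n\ge1}M_n^\pm(\zeta)t^{n-1}$ is the solution of
\begin{equation}\label{eq:ode}
(G^\pm)'=G^\pm\{pG^\pm+(1-p)G^\mp\},\qquad G^\pm(0)=e^{\pm\zeta}.
\end{equation}
Put $\sigma=\sinh\zeta$, with $\sqrt{1+\sigma^2}=\cosh\zeta$. Then
\begin{equation}\label{eq:sol}
G^\pm=\frac{\sqrt{1+y^2}\pm y}w,\qquad\text{where}\quad y=\sigma w^{-\alpha},\quad\frac{dw}{dt}=-\sqrt{1+y^2},\quad w(0)=1.
\end{equation}
Indeed, these expressions have the right initial values, and their logarithmic derivatives equal $(\sqrt{1+y^2}\pm\alpha y)/w$, as \eqref{eq:ode} requires.

\section{Analytic logarithms}\label{sec:log}
In this section and the next, $\alpha>0$. Put $\gamma=\alpha/p\le2-1/p_0<1$. We use two elementary facts.
\begin{enumerate}
\item[(F1)] Let $n\ge2$. If $F$ is analytic on $|\tau|\le1-1/n$ and $|F(\tau)|\le|1-\tau|^{-2}(n|1-\tau|)^\gamma$ there, then $|[\tau^{n-2}]F|\le Cn$. This is Cauchy's formula on $|\tau|=1-1/n$; compare \cite{FO}.
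\item[(F2)] If $F$ is analytic on $|\zeta-z|\le R$, $F(z)>0$, and $|F|\le CF(z)$, then $\log F$ is analytic on $|\zeta-z|\le cR$, with $r$th derivative $O(R^{-r})$ for $r\ge1$. Indeed, Schwarz's lemma gives $|F/F(z)-1|\le1/2$ on a disc of radius comparable to $R$.
\end{enumerate}

We begin near the origin, where a truncated version of $T$ is appropriate.

\begin{lemma}\label{lem:disc}
There is $c_0>0$ such that, for $n\ge2$, $K_n$ is analytic on $|\zeta|\le c_0n^{-\alpha}$ and satisfies $|K_n^{(r)}|\le CnI_r(n^{-\alpha})$ there, for $r\ge2$.
\end{lemma}

\begin{proof}
Let $|\zeta|\le\eta n^{-\alpha}$, with $\eta$ small. On $\Omega=\{|w|>1/(5n),\ |\arg w|<\pi\}$ define
\[
\ell(w)=\frac1n+\int_{1/n}^w\frac{du}{\sqrt{1+u^{-2\alpha}\sigma^2}},\qquad T_n=\ell(1).
\]
We have $\ell'=1+O(\eta^2)$. Integrating along a real segment and a circular arc gives $\ell(w)=w(1+O(\eta^2))$.

For $|\tau|\le1-1/n$, the point $w_0=T_n(1-\tau)$ satisfies $|w_0|\ge1/(2n)$ and $|\arg w_0|\le2\pi/3$. The disc $|w-w_0|\le|w_0|/2$ lies in $\Omega$, and $w\mapsto w-\ell(w)+w_0$ is a contraction of it into itself. The fixed point is analytic in $\tau$, equals $1$ at $\tau=0$, and solves the equation in \eqref{eq:sol} with $t=T_n\tau$.

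Hence $G^\pm(T_n\tau)=O(|1-\tau|^{-1})$, and by \eqref{eq:ode} its derivative is $O(|1-\tau|^{-2})$. By (F1), $|T_n^nM_n(\zeta)|\le C$. This product equals $1$ at $\zeta=0$. By (F2), the $r$th derivative of $K_n+n\log T_n$ is $O(n^{r\alpha})$ on $|\zeta|\le cn^{-\alpha}$.

For $u\in[1/n,1]$, the integrand defining $T_n$ is analytic and bounded on $|\zeta|\le cu^\alpha$. Cauchy's estimates give $\partial_\zeta^jT_n=O(I_j(n^{-\alpha}))$ on $|\zeta|\le c_0n^{-\alpha}$. By H\"older's inequality,
\begin{equation}\label{eq:holder}
I_{j_1}\cdots I_{j_l}\le I_{j_1+\dots+j_l}.
\end{equation}
Thus $\partial_\zeta^r\log T_n=O(I_r(n^{-\alpha}))$. Since $n^{r\alpha}\le CnI_r(n^{-\alpha})$, the lemma follows.
\end{proof}

For $z>0$ and $\zeta$ near $z$, define
\[
a_n^\pm(\zeta)=e^{-n\psi(\zeta)}M_n^\pm(\zeta),\qquad b_x=(1+hx^\alpha)^{-1/p},\qquad h=\sinh z\,(1+\sinh z)^\alpha.
\]
The $a_n^\pm$ also satisfy \eqref{eq:split}, and
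\begin{equation}\label{eq:b}
b_n\le b_x\le(n/x)^\gamma b_n\qquad(0<x\le n).
\end{equation}
The following lemma is the main analytic estimate.

\begin{lemma}\label{lem:sector}
For $z>0$ and $n\ge1$, we have $a_n^+(z)\asymp1$ and $a_n^-(z)\asymp b_n$. Moreover,
\begin{equation}\label{eq:upper}
|a_n^+(\zeta)-1/p|+|a_n^-(\zeta)|\le Cb_n\qquad\text{for }|\zeta-z|\le c\min(z,1).
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: a conformal map.} If $\vartheta=\arg y\in[0,\pi/2)$ and $0<u\le1$, then
\[
0\le\arg(1+y^2)\le\arg(1+u^{-2\alpha}y^2)\le2\vartheta.
\]
So the integrands of $T(y)$ and of $\sqrt{1+y^2}\,T(y)$ have arguments in $[-\vartheta,0]$, and so do the integrals. Negative $\vartheta$ is symmetric. Put $g^\pm(y)=T(y)(\sqrt{1+y^2}\pm y)$. On each closed subsector of $\Re y>0$ we obtain
\begin{equation}\label{eq:g}
|T|\asymp\frac1{1+|y|},\qquad|g^+|\asymp1,\qquad|g^-|\asymp\frac1{(1+|y|)^2},\qquad\Bigl|g^+-\frac1p\Bigr|\le\frac C{(1+|y|)^2}.
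\end{equation}
The last bound follows from
\begin{equation}\label{eq:Tinf}
yT(y)=\int_0^1\frac{u^\alpha\,du}{\sqrt{1+u^{2\alpha}y^{-2}}}=\frac1{2p}+O(|y|^{-2}).
\end{equation}

Integration by parts in \eqref{eq:T} gives $T-\alpha yT'=(1+y^2)^{-1/2}$. On the strip $|\Im\nu|<\pi/2$, the function $J(\nu)=\nu-\alpha\log T(e^\nu)$ therefore satisfies
\begin{equation}\label{eq:J}
J'(\nu)=\frac1{T(y)\sqrt{1+y^2}},\qquad y=e^\nu.
\end{equation}
Thus $\Re J'>0$, and $J$ is injective because the strip is convex. Also $|\Im\nu|\le|\Im J(\nu)|\le2|\Im\nu|$, and $J(\nu)\to\infty$ as $\nu\to\infty$ in a closed substrip. So for $\Sigma=\{|\Im\nu|<b\}$ with $b<\pi/2$, the set $J(\Sigma)\cap\Sigma$ is nonempty, open, and closed in $\Sigma$. Hence $J^{-1}$ is analytic on the whole strip and does not increase $|\Im\nu|$.

\emph{Step 2: upper bounds.} Let $\delta=(1-p_0)\pi/4$. On the disc in \eqref{eq:upper} we may assume $|\arg\sigma|\le\delta$ and $|\sigma|\asymp\sinh z$. For $|\arg(1-\tau)|\le\pi/2+\delta$, define
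\[
y=\exp J^{-1}\bigl(J(\log\sigma)-\alpha\log(1-\tau)\bigr),\qquad w=(1-\tau)T(\sigma)/T(y).
\]
Then $|\arg y|\le3\delta+\alpha\pi/2\le\pi/2-\delta$ and $y=\sigma w^{-\alpha}$. With $t=T(\sigma)\tau$, \eqref{eq:J} gives $d\log y/dt=\alpha\sqrt{1+y^2}/w$. So $w$ solves the equation in \eqref{eq:sol}, and
\begin{equation}\label{eq:gf}
\sum_{n\ge1}a_n^\pm(\zeta)\tau^{n-1}=\frac{g^\pm(y)}{1-\tau}\qquad(|\tau|<1).
\end{equation}
By the definition of $y$ and \eqref{eq:g}, $|y|(1+|y|)^\alpha\asymp h|1-\tau|^{-\alpha}$. Hence $(1+|y|)^{-2}\asymp b_{1/|1-\tau|}$.

Let $F(\tau)$ be $g^+(y)-1/p$ or $g^-(y)$. Cauchy's estimates in the sector and \eqref{eq:b} give
\[
|F^{(j)}(\tau)|\le Cb_n|1-\tau|^{-j}(n|1-\tau|)^\gamma\qquad(|\tau|\le1-1/n,\ j=0,1,2).
\]
For $n=1$, this is \eqref{eq:upper}. For $n\ge2$, apply (F1) to $(F/(1-\tau))'$ to obtain \eqref{eq:upper}. Applying (F1) to $F''$ also gives
\begin{equation}\label{eq:lip}
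|a_{n+1}^+-a_n^+|\le C/n.
\end{equation}

\emph{Step 3: lower bounds.} Let $\zeta=z$, $b_n^+=1$ and $b_n^-=b_n$. Take $\tau=1-D/n$ in \eqref{eq:gf}, where $1\le D<n$. The right side is at least $cb_n^\pm n/D$. The terms of index greater than $n$ contribute at most $Ce^{-D}b_n^\pm n/D$. Fixing $D$ large, and using $a_1^\pm\ge cb_1^\pm$ when $n\le D$, we obtain
\begin{equation}\label{eq:cesaro}
\sum_{k\le n}a_k^\pm\ge cnb_n^\pm\qquad(n\ge1).
\end{equation}

Suppose that $a_{n_j}^+\to0$ along some sequence of parameters $(n_j,p_j,z_j)$. By \eqref{eq:split}, $(n-1)a_n^+\ge\frac12\sum_ka_k^+a_{n-k}^+$. Since $a_1^+\ge c$, this forces $n_j\to\infty$. By \eqref{eq:lip}, a subsequence of the uniformly bounded functions $u\mapsto a^+_{\lceil n_ju\rceil}$ converges locally uniformly on $(0,\infty)$ to a continuous function $a\ge0$. It satisfies
\[
a(1)=0,\qquad\int_0^ua(t)\,dt\ge cu,\qquad ua(u)\ge\frac12\int_0^ua(t)a(u-t)\,dt.
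\]
So $\{a>0\}$ is open, accumulates at $0$, and is closed under addition. Such a set is all of $(0,\infty)$: it contains intervals arbitrarily close to $0$, together with their translates by the multiples of arbitrarily small numbers. This contradicts $a(1)=0$, and hence $a_n^+\ge c$.

Finally, \eqref{eq:split} gives $(n-1)a_n^-\ge c(1-p_0)\sum_{k<n}a_k^-$. By \eqref{eq:cesaro}, $a_n^-\ge cb_n$.
\end{proof}

The two lemmas together control the cumulants at every tilt.

\begin{lemma}\label{lem:cum}
For $z\ge0$ and $n\ge2$, $K_n$ is analytic on $|\zeta-z|\le c\rho$, and there
\[
|K_n^{(r)}(\zeta)|\le C\{\rho^{-r}+ne^{-2z}I_r(\rho)\}\qquad(r\ge2).
\]
\end{lemma}

\begin{proof}
For $z\le c_0n^{-\alpha}/2$, this follows from Lemma~\ref{lem:disc}. Otherwise $\rho\asymp\min(z,1)$. By Lemma~\ref{lem:sector}, (F2) applies to $qa_n^++(1-q)a_n^-$, and gives
\begin{equation}\label{eq:Kpsi}
K_n^{(r)}(\zeta)=n\psi^{(r)}(\zeta)+O(\rho^{-r})\qquad(r\ge1,\ |\zeta-z|\le c\rho).
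\end{equation}
Let $z\le1$. The function $(1+u^{-2\alpha}\sinh^2\zeta)^{-1/2}$ is analytic and bounded on $|\zeta-z|\le c(u^\alpha+z)$. Indeed, on that disc $|u^{-2\alpha}\sinh^2\zeta|\le1/2$ if $z\le u^\alpha/4$, and $\Re\sinh^2\zeta\ge0$ otherwise. Cauchy's estimates, $|T|\asymp1$ and \eqref{eq:holder} give $\psi^{(r)}=O(I_r(\rho))$.

For $z\ge1$, \eqref{eq:g} and \eqref{eq:Tinf} give
\begin{equation}\label{eq:psiinf}
\psi(\zeta)=\zeta+\log p+O(e^{-2z})\qquad(|\zeta-z|\le c).
\end{equation}
Hence $\psi^{(r)}=O(e^{-2z})$ for $r\ge2$ on a smaller disc, while $I_r(\rho)\asymp1$.
\end{proof}

\section{Fourier bounds from the splitting recurrence}\label{sec:fourier}
For $z\ge0$ and $|\theta|\le\pi/2$, put
\[
R_n=\max_\pm\frac{|M_n^\pm(z+\ii\theta)|}{M_n^\pm(z)}\le1,\qquad B=ne^{-2z}I_2(\rho).
\]
Then $|M_n(z+\ii\theta)|\le R_nM_n(z)$ for every $q$. The following lemma shows that decay at one scale propagates to all larger scales.

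\begin{lemma}\label{lem:prop}
There is an integer $A\ge2$, depending only on $p_0$, with the following property. If $N\ge2$, $0\le\delta\le1$, and $R_k\le e^{-2\delta}$ for $N\le k\le AN$, then
\[
R_n\le e^{-\delta-\delta n/(AN)}\qquad\text{for all }n\ge N.
\]
\end{lemma}

\begin{proof}
The bound holds for $n\le AN$. Let $n>AN$ and argue by induction. By \eqref{eq:split}, $R_n\le\max_\pm\sum_k\pi_k^\pm R_kR_{n-k}$, where $\pi^\pm$ are the probability vectors proportional to the summands of \eqref{eq:split} at $\zeta=z$. They are uniform if $z=0$. If $z>0$, Lemma~\ref{lem:sector} and \eqref{eq:b} give
\[
\pi_k^\pm\le\frac{Ca_k^\pm}{na_n^\pm}\le\frac Cn\Bigl(\frac nk\Bigr)^\gamma.
\]
So the indices with $\min(k,n-k)<N$ have total weight at most $CA^{\gamma-1}$, which is at most $1/4$ for large $A$.

For these indices, $R_kR_{n-k}$ is at most $e^\delta$ times the claimed bound. For all others, it is at most $e^{-\delta}$ times that bound. Since $\frac14e^\delta+\frac34e^{-\delta}\le1$, the induction closes.
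\end{proof}

\begin{lemma}\label{lem:fourier}
For $n\ge2$, we have $R_n\le\exp\bigl(-c\min\{B\theta^2,(B\theta^2)^{1/3}\}\bigr)$ and $v^2\ge cB$.
\end{lemma}

\begin{proof}
Put $V_k=kI_2(k^{-\alpha})$. This sequence increases, $V_{k+1}\le8V_k$, and $V_k\ge k^{2\alpha}/4$. For $k\ge2$, \eqref{eq:var} gives $K_k''(0)\ge cV_k$, and Lemma~\ref{lem:disc} gives $|K_k'''|\le Ck^\alpha V_k$. Hence $\Re K_k''\ge cV_k$ on a disc $|\zeta|\le c_1k^{-\alpha}$. Taylor's formula between $z$ and $z+\ii\theta$ then yields
\begin{equation}\label{eq:base}
R_k\le e^{-cV_k\theta^2}\qquad\text{if }|z+\ii\theta|\le c_1k^{-\alpha}.
\end{equation}

Call $N\in[2,n]$ admissible if $zN^\alpha\le\eta$ and $V_N\theta^2\le\eta^2$, where $\eta\le c_1/(3A)$ is a small constant. Let $N$ be the largest admissible integer, or $N=1$ if there is none. We claim that
\begin{equation}\label{eq:E}
R_n\le e^{-cE},\qquad E=e^{-2z}(n/N)V_N\theta^2=ne^{-2z}I_2(N^{-\alpha})\theta^2.
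\end{equation}
If $N\ge2$, then $|z+\ii\theta|\le3\eta N^{-\alpha}$. So \eqref{eq:base} applies for $N\le k\le AN$, and Lemma~\ref{lem:prop} gives \eqref{eq:E}.

If $N=1$, consider $2\le k\le2A$ and $q\in\{0,1\}$. Every point of the support of $S_k$ has probability at least $c$. After tilting, the two largest points, which differ by $2$, have probabilities at least $c$ and $ce^{-2z}$. Thus $R_k^2\le1-ce^{-2z}\sin^2\theta$, and Lemma~\ref{lem:prop} at scale $2$ gives \eqref{eq:E}.

If $N=n$ or $z(N+1)^\alpha>\eta$, then $N^{-\alpha}\le C\rho$, so $E\ge cB\theta^2$. Otherwise $z\le\eta$ and, by maximality, $V_{N+1}\theta^2>\eta^2$. Then $E\ge cn/N$. Since $I_2(\rho)\le(n/N)^2I_2(N^{-\alpha})$, we get $B\theta^2\le(n/N)^2E\le CE^3$. This proves the first assertion.

For the second, use $R_n\ge1-v^2\theta^2/2$ and let $\theta\to0$.
\end{proof}

\section{Local Edgeworth expansions}\label{sec:edge}
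We return to the full range $0\le p\le p_0$ and put $\Lambda=v\rho$.

\begin{proposition}\label{prop:key}
Suppose that $n\ge2$ and $v\ge1$, and let $r\ge2$.
\begin{enumerate}
\item[(i)] $\Lambda\ge c$ and $c\Lambda^{-r}\le\cL_r\le\Lambda^{2-r}$. Also $\cL_{r+1}\le\cL_r/\Lambda$.
\item[(ii)] $K_n$ is analytic on $|\zeta-z|\le c\rho$, and $|K_n^{(r)}|\le Cv^r\cL_r$ there.
\item[(iii)] For real $z'$ with $|z'-z|\le c\rho$ and for $|\theta|\le\pi/2$,
\[
|M_n(z'+\ii\theta)|\le CM_n(z')e^{-c|v\theta|^{2/3}}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
The upper bounds in (i) follow from $I_{r+1}\le I_r/\rho$. If $\alpha\le0$ or $|z|\ge1$, then $\rho\asymp1$ and $\cL_r\asymp v^{2-r}$, which gives the rest of (i) in those cases.

Let $\alpha\le0$, and let $\pi_j$ be the Bernoulli parameters from Lemma~\ref{lem:bern} under $\PP^z$. For $|u|\le1/4$,
\[
K_n''(z+u)=\sum_j\frac{4\pi_j(1-\pi_j)e^{2u}}{(1-\pi_j+\pi_je^{2u})^2}.
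\]
This is $O(v^2)$, and is comparable to $v^2$ for real $u$. Cauchy's estimates give (ii). The identity $|1-\pi_j+\pi_je^{2\ii\theta}|^2=1-4\pi_j(1-\pi_j)\sin^2\theta$, used at the tilt $z'$, gives (iii).

Let $\alpha>0$ and $z\ge0$. Restricting the integral to $u\le1/n$ shows that $nI_r\ge(2\rho)^{-r}$. For $z\le1$, Lemmas~\ref{lem:cum} and~\ref{lem:fourier} therefore give $v^2\asymp nI_2$ and $v^r\cL_r\asymp nI_r$, which proves (i) and (ii). For $z\ge1$, they give $v^2\asymp1+B$ and $K_n^{(r)}=O(1+B)$, which proves (ii). In both cases $v^2\asymp1+B$, and $B$ changes by a bounded factor when $z$ is replaced by $|z'|$. So (iii) follows from Lemma~\ref{lem:fourier}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\phi(w)=e^{-w\mu/v}M_n(z+w/v)/M_n(z)$ and $\varepsilon=\cL_{m+1}^{1/(m-1)}\le1/\Lambda$. Since $\log\cL_r$ is convex in $r$ and $\cL_2=1$, we have $\cL_r\le\varepsilon^{r-2}$ for $2\le r\le m+1$. By Proposition~\ref{prop:key}(ii), for $|w|\le c_2\Lambda$,
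\[
\log\phi(w)=\frac{w^2}2+U(1)+O(\varepsilon^{m-1}|w|^{m+1}),\qquad U(t)=\sum_{r=3}^m\frac{\lambda_rw^r}{r!}t^{r-2}.
\]
Here $\varepsilon|w|\le c_2$. For small $c_2$ and $0\le t\le1$, both $U(t)$ and the remainder are at most $|w|^2/8$ in modulus, and $|U^{(j)}(t)|\le C\varepsilon^j|w|^{j+2}$. Taylor's formula for $t\mapsto e^{U(t)}$ gives
\begin{equation}\label{eq:central}
\Bigl|\phi(w)-e^{w^2/2}\Bigl\{1+\sum_{j=1}^{m-2}P_j(w)\Bigr\}\Bigr|\le C\cL_{m+1}(1+|w|)^{3m}e^{\Re(w^2)/2+|w|^2/4}.
\end{equation}

Since $\Lambda\ge c$, we can fix a constant $a_0>0$ with $a_0\le c_2\Lambda/2$. Let $w=\pm a_0+\ii\xi$, with the sign of $x$. Fourier inversion at the tilt $z\pm a_0/v$, and the Gaussian integral, give
\[
\frac v2\PP^z(S_n=s)=\frac1{2\pi}\int_{-\pi v/2}^{\pi v/2}\phi(w)e^{-wx}\,d\xi,\qquad
\varphi(x)H_k(x)=\frac1{2\pi}\int_\R w^ke^{w^2/2-wx}\,d\xi.
\]
Here $|e^{-wx}|=e^{-a_0|x|}$. On $|\xi|\le c_2\Lambda/2$, the integral of \eqref{eq:central} is $O(\cL_{m+1})$. Outside this interval, both $\phi$ and its approximation are $O(e^{-c|\xi|^{2/3}})$ on their ranges of integration. This follows from Proposition~\ref{prop:key}(iii), because $\phi(\pm a_0)$ and the $\lambda_r$ are bounded. Their integrals there are $O(\Lambda^{-m-1})$, which is $O(\cL_{m+1})$ by Proposition~\ref{prop:key}(i). This proves \eqref{eq:main}.
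\end{proof}

\section{Optimal rates of Gaussian approximation}\label{sec:rates}
In this section $z=0$, so $\Lambda^2\asymp\cH_n(2\alpha_+)$ and $\Delta_n\asymp|\beta|\Lambda^{-3}+\cL_4$. In particular, $\Delta_n\to0$ if and only if $\Lambda\to\infty$. The following lemma supplies the lower bounds.

\begin{lemma}\label{lem:lower}
For $n\ge n_0(p_0)$ and $1\le y\le1+\Lambda$,
\[
|\lambda_3|y^3+|\lambda_4|y^4\asymp|\beta|\Lambda^{-3}y^3+\cL_4y^4.
\]
\end{lemma}

\begin{proof}
We have $|\lambda_4|\le C\cL_4$. Since $1+4u+6u^2\ge1/3$, solving \eqref{eq:k4} gives
\[
-\bar\kappa_4(n)\ge cn^{4\alpha_+}\cH_n(4\alpha_+)\ge cv_n^4\cL_4
\]
for large $n$. (If $\alpha<0$, start the recurrence at $n=5$.)

Let $\alpha\le1/7$. Then $v_n^2\asymp n$, $\cL_4\asymp1/n$ and $\mu_n=O(n^{1/7})$, and \eqref{eq:k3} gives $\kappa_3(n)=O(n^{3/7})$. So $\lambda_3$ and $\Lambda^{-3}$ are $O(n^{-15/14})$, while $|\lambda_4|\asymp1/n$ by \eqref{eq:k4q}. Both sides are comparable to $y^4/n$.

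Let $\alpha\ge1/7$ and, by symmetry, $\beta\ge0$. As observed in \cite{MT}, $\kappa_3(1)=-2\beta(1-\beta^2)$ and all forcing terms in \eqref{eq:k3} are nonpositive. The first forcing term is at most $-c\beta$, and the $k$th is $O(\beta k^{3\alpha-9/7})$ by \eqref{eq:var}. Hence $|\kappa_3(n)|\asymp\beta n^{3\alpha}$, that is, $|\lambda_3|\asymp\beta\Lambda^{-3}$. Now \eqref{eq:k4q} gives $|\lambda_4|\ge c\cL_4-C|\lambda_3|/\Lambda$. Since $y\le C\Lambda$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rates}]
By Lemma~\ref{lem:lower}, $|\lambda_3|+|\lambda_4|\asymp\Delta_n$.

First let $\Delta_n\to0$. Then $\lambda_3^2$ and $\cL_5\le\cL_4/\Lambda$ are $o(\Delta_n)$, and the mesh $2/v_n$ tends to zero. Theorem~\ref{thm:main} with $m=4$ gives the first formula in \eqref{eq:exact}.

Sum the same expansion over the lattice by the midpoint rule, whose error is $O(v_n^{-2})$. With $x=(s-\mu_n)/v_n$, the probabilities $\PP(S_n\le s)$ and $\PP(S_n<s)$ equal
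\[
\Phi(x)\pm\frac{\varphi(x)}{v_n}-\varphi(x)\Bigl\{\frac{\lambda_3}6H_2(x)+\frac{\lambda_4}{24}H_3(x)\Bigr\}+o(v_n^{-1}+\Delta_n),
\]
with the upper and lower sign respectively. These values determine $D_n$, so the second formula follows. By linear independence of the Hermite polynomials, the right sides of \eqref{eq:exact} are comparable to $\Delta_n$ and $v_n^{-1}+\Delta_n$.

Next consider a sequence with $n\to\infty$ and $\inf\Delta_n>0$. Both errors are bounded, by Theorem~\ref{thm:main}. If either tended to zero, $(S_n-\mu_n)/v_n$ would converge to the standard Gaussian law. These variables have a uniformly bounded exponential moment, by Proposition~\ref{prop:key}(ii). So $\lambda_3,\lambda_4\to0$, contradicting Lemma~\ref{lem:lower}.

Every sequence of parameters with $n\to\infty$ has a subsequence of one of these two kinds. This proves the uniform estimates.
\end{proof}

\section{Relative errors and large deviations}\label{sec:rel}

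\begin{proof}[Proof of Corollary~\ref{cor:zone}]
Here $\lambda_r$, $\cL_r$ and $\Lambda$ refer to the untilted law, and the stated condition is $\cL_4x_n^4\to0$. Put
\[
x=(s-\mu_n)/v_n,\qquad y=1+|x|,\qquad\omega=\cL_4y^4,\qquad d=|\lambda_3|y^3+\omega,
\]
and suppose that $\omega$ is small. Proposition~\ref{prop:key}(i) gives $y/\Lambda\le C\omega^{1/4}$, and then Lemma~\ref{lem:lower} gives $d\le C\omega^{3/4}$. The tilt $z=x/v_n$ lies in the disc of Proposition~\ref{prop:key}(ii) around $0$. Taylor's formula yields
\begin{gather*}
K_n(z)-zs=-\frac{x^2}2+\frac{\lambda_3x^3}6+\frac{\lambda_4x^4}{24}+O(\omega^{5/4}),\\
s-K_n'(z)=O(v_nd/y),\qquad K_n''(z)=v_n^2\{1+O(d/y^2)\}.
\end{gather*}
Apply Theorem~\ref{thm:main} at this tilt with $m=3$. Its remainder is $O(\cL_4)=O(d/y)$, and $Q_1(0)=0$. Hence
\begin{equation}\label{eq:cramer}
\log\frac{v_n\PP(S_n=s)}{2\varphi(x)}=\frac{\lambda_3x^3}6+\frac{\lambda_4x^4}{24}+O\bigl(d/y+d\,\omega^{1/4}\bigr).
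\end{equation}
This proves sufficiency.

Conversely, suppose that the relation holds. Since $x_n\to\infty$, the CLT holds, so $\cL_4\to0$ by Theorem~\ref{thm:rates}. Suppose that $\cL_4x_n^4\ge2\delta$ along a subsequence, where $\delta>0$ may be taken as small as we like. Choose lattice points with $\omega\to\delta$, on the side of the mean where the two main terms of \eqref{eq:cramer} have the same sign. Then $y\to\infty$, and by Lemma~\ref{lem:lower} the sum of these terms has modulus at least $cd$. For small $\delta$ this dominates the error. As $d\ge\omega$, the left side of \eqref{eq:cramer} stays away from zero, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ld}]
(a) The formula is Theorem~\ref{thm:main} with $m=3$ and $x=0$. We have $\cL_4\le\Lambda^{-2}$, which settles the case $p\le1/2$. Let $p>1/2$ and $z\ge0$. For $z\le1$, Lemma~\ref{lem:fourier} gives $v^2\ge cn$ and $\Lambda^2\ge cn\rho^2I_2(\rho)\ge c\cH_n(2\alpha)$, since $\rho^2I_2(\rho)$ increases with $\rho$. For $z\ge1$, \eqref{eq:Kpsi} and \eqref{eq:psiinf} give $n-s\le C(1+ne^{-2z})\le C(1+v^2)$. The remaining assertions follow.

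(b) By Lemma~\ref{lem:sector}, $\psi=\lim K_n/n$ is convex on $(0,\infty)$. Differentiating \eqref{eq:T} gives $0<\psi'(z)\le CzI_2(z)$ for $z\le1$, and \eqref{eq:psiinf} gives $1-\psi'(z)=O(e^{-2z})$ for $z\ge1$. As $\psi'$ is analytic, it is an increasing bijection onto $(0,1)$.

For fixed $D\ge1$, \eqref{eq:var} gives $n\psi'(Dn^{-\alpha})\le CDn^\alpha\cH_n(2\alpha)$. The hypotheses therefore imply $n^\alpha z\to\infty$ and $ne^{-2z}\to\infty$. Hence $b_n\to0$ and
\[
\Lambda^2\ge cne^{-2z}\rho^2I_2(\rho)\ge cne^{-2z}\min(z,1)^{1/\alpha}\longrightarrow\infty.
\]
By \eqref{eq:upper} and \eqref{eq:Kpsi},
\[
M_n(z)\sim(q/p)e^{n\psi(z)},\qquad v^2\sim n\psi''(z),\qquad(s-\mu)/v=O(1/\Lambda).
\]
Theorem~\ref{thm:main} with $m=2$ now gives, uniformly in $j\ge0$,
\[
\PP(S_n=s+2j)=\frac2vM_n(z)e^{-zs}e^{-2jz}\{\varphi(2j/v)+o(1)\}.
\]
Taking $j=0$ proves the first formula. Summing over $j$ proves the second, because $v\min(z,1)\to\infty$.
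\end{proof}

\section{The superdiffusive regime}\label{sec:super}
In this section $p\in(3/4,1)$ is fixed.

\subsection{Expansion around the limit law}
Near $\zeta=0$, define the even function $\cA$ and the odd function $g$ by
\[
\cA(\zeta)=\sum_{j\ge0}\binom{-1/2}j\frac{\sinh^{2j}\zeta}{1-2j\alpha}=1+\frac{\zeta^2}{4\alpha-2}+\cdots,\qquad g(\zeta)=\frac{\sinh\zeta}{\cA(\zeta)^\alpha}=\zeta+O(\zeta^3).
\]
Expand $\cA M_1=\sum_km_kg^k$, where $|m_k|\le C^k$ uniformly in $q$, and put
\[
\Psi(w)=\sum_{k\ge0}\frac{m_kw^k}{\Gamma(1+k\alpha)}.
\]
This function is entire, and $|\Psi(w)|\le C\exp(C|w|^{1/\alpha})$.

\begin{lemma}\label{lem:exact}
Let $\Gamma_n$ be a sum of $n$ independent standard exponential variables. On a disc $|\zeta|\le c$ independent of $n$,
\[
M_n(\zeta)=\cA(\zeta)^{-n}\,\E\Psi\bigl(g(\zeta)\Gamma_n^\alpha\bigr).
\]
\end{lemma}

\begin{proof}
Termwise differentiation gives $\cosh\zeta\,\cA-\alpha\sinh\zeta\,\cA'=1$, and hence $\sinh\zeta\,g'/g=1/\cA$. So the operator in \eqref{eq:step} maps $\cA^{-n}g^k$ to $(1+k\alpha/n)\cA^{-n-1}g^k$. By induction,
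\[
M_n=\cA^{-n}\sum_km_kg^k\prod_{j<n}(1+k\alpha/j).
\]
The product is a polynomial in $k$, so the series converges absolutely on a fixed disc. The product also equals $\E\Gamma_n^{k\alpha}/\Gamma(1+k\alpha)$, and Fubini's theorem gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:super}]
Put $\phi_n(w)=M_n(wn^{-\alpha})$, $Y=(\Gamma_n/n)^\alpha$, $\tilde w=n^\alpha g(wn^{-\alpha})$ and $\eta=(2\alpha-1)/4$. For large $n$ and $|w|\le n^\eta$, Lemma~\ref{lem:exact} reads
\begin{equation}\label{eq:phin}
\phi_n(w)=\cA(wn^{-\alpha})^{-n}\,\E\Psi(\tilde wY).
\end{equation}
Here $\E|\Psi(\tilde wY)|^2\le C\exp(C|w|^{1/\alpha})\le Ce^{C\sqrt n}$. By the Cauchy--Schwarz inequality, the event $|Y-1|>1/2$ contributes $O(e^{-cn})$. In particular, $\phi_n\to\Psi$ pointwise, so $\Psi(w)=\E e^{wL}$.

Let $a$ range over a bounded real interval. At the tilt $an^{-\alpha}$ we have $B\asymp n^{2\alpha}$, so Lemma~\ref{lem:fourier} gives the first of the bounds
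\begin{equation}\label{eq:decay}
|\phi_n(a+\ii\xi)|\le Ce^{-c|\xi|^{2/3}}\quad(|\xi|\le\pi n^\alpha/2),\qquad|\Psi^{(k)}(a+\ii\xi)|\le Ce^{-c|\xi|^{2/3}}.
\end{equation}
The second follows by passing to the limit and using Cauchy's estimates.

Now let $w=\pm1+\ii\xi$ with $|w|\le n^\eta$, so that $\tilde w-w=O(|w|^3n^{-2\alpha})=o(1)$. When $|Y-1|\le1/2$, the segment from $w$ to $\tilde wY$ has bounded real part, and imaginary part at least $|\xi|/2-1$ in modulus. Also $\E|Y-1|^k=O(n^{-k/2})$. Taylor's formula and \eqref{eq:decay} give, for every $l$,
\[
\E\Psi(\tilde wY)=\sum_{k<l}\frac{\Psi^{(k)}(w)}{k!}\E(\tilde wY-w)^k+O\bigl(n^{-l/2}e^{-c|\xi|^{2/3}}\bigr).
\]
By Stirling's series, $\E Y^k=\Gamma(n+k\alpha)/(\Gamma(n)n^{k\alpha})$ has an asymptotic expansion in powers of $1/n$ with leading term $1$. Furthermore, for suitable constants $c_j'$ and $c_j''$,
\[
\tilde w=w+\sum_{j\ge1}c_j'w^{2j+1}n^{-2j\alpha},\qquad
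-n\log\cA(wn^{-\alpha})=-\frac{w^2n^{1-2\alpha}}{4\alpha-2}+\sum_{j\ge2}c_j''w^{2j}n^{1-2j\alpha}.
\]
Every power of $n$ here is a monomial in $n^{1-2\alpha}$ and $n^{-1}$. Substituting in \eqref{eq:phin}, with $l\ge2\kappa$, we obtain
\[
\phi_n(w)=\sum_{i(2\alpha-1)+j<\kappa}\frac{\Psi_{ij}(w)}{n^{i(2\alpha-1)+j}}+O\bigl(n^{-\kappa}e^{-c|\xi|^{2/3}}\bigr).
\]
Each $\Psi_{ij}$ is a finite linear combination of the functions $w^l\Psi^{(k)}(w)$, with $\Psi_{00}=\Psi$ and $\Psi_{10}=-w^2\Psi/(4\alpha-2)$.

Invert on the line $\Re w=\pm1$, with the sign of $x$, as in Section~\ref{sec:edge}. By \eqref{eq:decay}, the range $|w|>n^\eta$ contributes $O(n^{-\kappa}e^{-|x|})$. The inverse transform of $w^l\Psi^{(k)}$ is $(-1)^l(x^kf)^{(l)}$, and the theorem follows.
\end{proof}

\subsection{The three rates}

\begin{proof}[Proof of Theorem~\ref{thm:superrates}]
The first correction in Theorem~\ref{thm:super} is $-n^{1-2\alpha}f''/(4\alpha-2)$, which gives \eqref{eq:sr1}. Sum the expansion over the lattice. Replacing sums by integrals costs $O(n^{-\alpha})=o(n^{1-2\alpha})$, which gives \eqref{eq:sr2}. The constants are positive because $f$ is a probability density.

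It remains to prove \eqref{eq:sr3}. Write $Z=\sqrt{(2\alpha-1)/n}\,(S_n-n^\alpha L)$.

\emph{Step 1: small frequencies.} Let $h_k=\Gamma(k+\alpha)/\Gamma(k)=k^\alpha(1+O(1/k))$. The martingale $N_k=S_k/h_k$ converges to $L$. It is bounded in $L^4$ because $\phi_k(\pm1)$ is bounded. Summing the variances of its increments gives $\|N_k-N_n\|_2\le Cn^{1/2-\alpha}$ for $k\ge n$. Solving \eqref{eq:k2} for $q=1/2$ gives $\E L^2=1/\{(2\alpha-1)\Gamma(2\alpha)\}$, a value that does not depend on $q$. Put
\[
d_k=\frac{\alpha S_k}k,\quad t_k=\frac{\sqrt{2\alpha-1}\,n^{\alpha-1/2}}{h_{k+1}},\quad U_l=\sum_{k=n}^{l-1}t_k(d_k-X_{k+1}),\quad\tau_l=\sum_{k=n}^{l-1}t_k^2.
\]
Then $\E|Z-U_\infty|=O(n^{\alpha-3/2})$ and $\tau_\infty=1+O(1/n)$.

Given $\cF_k$, the variable $d_k-X_{k+1}$ is bounded and centered, with variance $1-d_k^2$ and third moment $O(|d_k|)$. Telescoping therefore gives, for $n\le l\le\infty$,
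\begin{multline}\label{eq:tele}
\E[e^{\ii\xi U_l}\mid\cF_n]-e^{-\xi^2\tau_l/2}\\
=\sum_{k=n}^{l-1}e^{-\xi^2(\tau_l-\tau_{k+1})/2}\,\E\Bigl[e^{\ii\xi U_k}\Bigl\{\frac{\xi^2t_k^2d_k^2}2+O\bigl(|\xi t_k|^3|d_k|+|\xi t_k|^4\bigr)\Bigr\}\Bigm|\cF_n\Bigr].
\end{multline}
Since $\|d_k\|_4\le Ck^{\alpha-1}$,
\[
\sum_{k\ge n}t_k^2\|d_k^2\|_2=O(n^{2\alpha-2}),\qquad\sum_{k\ge n}\bigl(t_k^3\|d_k\|_2+t_k^4\bigr)=O(n^{\alpha-3/2}).
\]
So the left side of \eqref{eq:tele} has $L^2$ norm $O((1+|\xi|)^4n^{2\alpha-2})$, uniformly in $l$.

Take $l=\infty$ and expectations in \eqref{eq:tele}. In $d_k^2=(\alpha h_k/k)^2N_k^2$, replace $N_k^2$ by $N_n^2$, at a total cost $O(\xi^2n^{\alpha-3/2})$. Then use the $L^2$ bound just proved to replace $e^{\ii\xi U_k}$ by $e^{-\xi^2\tau_k/2}$. This yields
\begin{equation}\label{eq:Zchar}
\E e^{\ii\xi Z}=e^{-\xi^2/2}\Bigl(1+\frac{\delta_n\xi^2}2\Bigr)+O\bigl((|\xi|+|\xi|^6)(n^{\alpha-3/2}+n^{4\alpha-4})\bigr),
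\end{equation}
where
\[
\delta_n=\alpha^2\,\E N_n^2\sum_{k\ge n}\frac{t_k^2h_k^2}{k^2}\sim\frac{\alpha^2}{\Gamma(2\alpha)}n^{2\alpha-2}.
\]
As $1/2<\alpha<1$, both powers of $n$ in the error are smaller than $\delta_n$ by a positive power of $n$.

\emph{Step 2: large frequencies.} We use the forest decomposition familiar from large urns~\cite{CMP}. Assign each step after time $n$ to its nearest ancestor in $\{1,\dots,n\}$. The sizes of the $n$ groups evolve as a P\'olya urn. Their limiting proportions $(\pi_1,\dots,\pi_n)$ are distributed as $n$ independent exponential variables divided by their sum. The groups carry independent ERWs, which are also independent of the urn. Hence
\[
L=\sum_{j=1}^nX_j\pi_j^\alpha L_j,
\]
where the $L_j$ are independent copies of the limit for $q=1$, independent of $\cF_n$ and of $(\pi_j)$.

By Chernoff's bound, outside an event of probability $O(e^{-cn})$, at least $n/10$ of the $\pi_j$ exceed $1/(2n)$. Since $L_1$ has a density, $|\E e^{\ii uL_1}|\le e^{-c\min(u^2,1)}$. Conditioning on $\cF_n$ and $(\pi_j)$ gives
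\begin{equation}\label{eq:Ztail}
|\E e^{\ii\xi Z}|\le Ce^{-c\min(\xi^2,n)}.
\end{equation}

\emph{Step 3: smoothing.} The main term in \eqref{eq:Zchar} is the Fourier--Stieltjes transform $\widehat F$ of $F(x)=\Phi(x)+\delta_nx\varphi(x)/2$. Since $F'$ is bounded, Esseen's inequality \cite[Chapter~V]{Pe} gives
\[
\sup_x|\PP(Z\le x)-F(x)|\le\int_{-n}^n\frac{|\E e^{\ii\xi Z}-\widehat F(\xi)|}{|\xi|}\,d\xi+\frac Cn.
\]
Use \eqref{eq:Zchar} for $|\xi|\le n^\epsilon$ and \eqref{eq:Ztail} elsewhere, with $\epsilon>0$ small. The right side is then $o(\delta_n)$. Since $\sup_x|x\varphi(x)|=1/\sqrt{2\pi e}$, this proves \eqref{eq:sr3}.
\end{proof}

\end{document}
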